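\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\Hyp{\mathbb H}
\newcommand\cv{\mathcal X}
\newcommand\PSL{\operatorname{PSL}_2}
\newcommand\PGL{\operatorname{PGL}_2}
\newcommand\Out{\operatorname{Out}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\inte{\operatorname{int}}

\title[A ping-pong proof of Minsky's theorem]{A ping-pong proof of Minsky's theorem on $\Out(F_n)$ and $\PSL(\C)$ characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Minsky showed that $\Out(F_n)$, $n\ge2$, acts properly discontinuously on an open set of $\PSL(\C)$ characters which properly contains the Schottky characters. We give a short proof of this theorem, the same in every rank, that needs neither 3-manifolds nor quasi-geodesics. It rests on the Schwarz lemma, a two-coloring of $F_n$, and an explicit necklace of $2n$ tangent disks.
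\end{abstract}

\maketitle

\section{Introduction}

Write $\cv(F_n)$ for the variety of $\PSL(\C)$ characters of the free group of rank $n$. Precomposing representations with automorphisms gives an action of $\Out(F_n)$ on $\cv(F_n)$, and it has long been known that this action is properly discontinuous on the Schottky characters. Minsky \cite{minsky} discovered that proper discontinuity persists beyond them.

\begin{theorem}[Minsky]\label{main}
For every $n\ge 2$ there is an $\Out(F_n)$-invariant open set $\Omega\subset\cv(F_n)$ which contains the Schottky characters as a proper subset, and on which the action of $\Out(F_n)$ is properly discontinuous.
\end{theorem}

Minsky's set consists of the \emph{primitive-stable} characters, which are defined and shown to form an open set by means of quasi-geodesics in $\Hyp^3$. The hard part is to find one that is not Schottky. Using Whitehead's cut vertex lemma and a lemma on pushing geodesics out of horoballs, he shows that a geometrically finite representation with a single, suitably complicated, cusp is primitive-stable. He obtains such representations from Otal's work on the Masur domain together with an existence theorem of Thurston or Maskit; in even rank a once-punctured Fuchsian surface also serves. See \cite{canary,cms} for surveys. The later explicit constructions known to us are in even rank \cite{kim-kim} or in rank two \cite{gmst,ktz}.

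The purpose of this note is to give an elementary proof. We write down one representation $\rho_0$ for each $n$, which plays ping-pong on a closed necklace of $2n$ tangent disks and has a parabolic element. Ping-pong associates to a reduced word a nested sequence of disks. The nesting becomes strict within $2n$ steps unless the word runs around the whole necklace, and a primitive word cannot do that. Strict nesting is a finite list of open conditions, and the Schwarz lemma turns it into a lower bound on the lengths of primitive elements, for all representations near $\rho_0$ at once.

This one estimate replaces the horoball lemma, the stability of quasi-geodesics and the separate proof of openness, and the formula for $\rho_0$ replaces the lamination theory and the existence theorem. Section \ref{sec:domain} defines $\Omega$ and proves the estimate. Section \ref{sec:necklace} treats the example, and includes a proof of the case of Whitehead's lemma that we need. Besides the Riemann mapping theorem and the Schwarz--Pick lemma, the proof quotes only the standard facts of Section \ref{sec:background}.

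\subsubsection*{Sources}
The strategy of controlling only the primitive elements, by way of Whitehead's lemma \cite{whitehead}, is Minsky's, and so is the argument for Theorem \ref{discontinuity}. The proof of Lemma \ref{whitehead} is a version of the coloring argument of Dicks \cite{dicks}; compare Stong \cite{stong}. Lemma \ref{nesting} is a complex form of the invariant multicone criterion \cite{aby,bps}. Kim, Tan and Zhang \cite{ktz} used a related nesting condition to verify primitive stability in rank two, and Wang \cite{wang} relates primitive stability to domination in general. The group $\rho_0(F_n)$ is a classical one, that of a once-punctured nonorientable surface; in rank two such surfaces are studied in this context in \cite{gmst}.

\section{Background and notation}\label{sec:background}

\subsubsection*{Words}
Fix $n\ge2$ and a basis $x_1,\dots,x_n$ of $F_n$. The $2n$ elements $x_i^{\pm1}$ are the \emph{letters}. We write $|g|$ for the word length of $g$, and $\|g\|$ for the least length of a conjugate of $g$. An element is \emph{primitive} if it belongs to some basis. Given a nonempty cyclically reduced word $w=a_0\cdots a_{m-1}$, we extend the indices periodically, so that $a_{k+m}=a_k$. The \emph{strings} of $w$ are the reduced words $a_ka_{k+1}\cdots a_l$, and its \emph{turns} are the unordered pairs $\{a_{k-1}^{-1},a_k\}$.

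In the Cayley tree of $F_n$, each $g\ne1$ has an axis $T_g$, and every vertex $p$ satisfies $d(p,gp)=\|g\|+2d(p,T_g)$. If $T_g$ and $T_h$ are disjoint, then $\|gh\|=\|g\|+\|h\|+2d(T_g,T_h)$. Finitely many subtrees that meet pairwise have a common vertex. See \cite[\S I.6]{serre} and \cite[\S1]{culler-morgan}.

\subsubsection*{Characters}
We give $\cv(F_n)=\Hom(F_n,\PSL(\C))/\!/\PSL(\C)$ its classical topology, and denote the character of $\rho$ by $[\rho]$. A representation is \emph{irreducible} if its image has no common fixed point in $\hat\C$. The conjugacy classes of irreducible representations form an open subset of $\cv(F_n)$ with the quotient topology, so the map $\rho\mapsto[\rho]$ takes neighborhoods of an irreducible $\rho$ to neighborhoods of $[\rho]$; see \cite{heusener-porti,kapovich}.

The translation length of $\gamma\in\PSL(\C)$ is $\ell(\gamma)=\bigl|\log|\gamma'(p)|\bigr|$, where $p$ is any fixed point of $\gamma$. It is a continuous function of $\operatorname{tr}^2\gamma$, and $\ell(\gamma^N)=N\ell(\gamma)$ for $N\ge1$. Thus $\ell_\chi(g)=\ell(\rho(g))$ is a continuous function of $\chi=[\rho]$, and depends only on the conjugacy class of $g$.

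\subsubsection*{Ping-pong}
A \emph{disk} is a closed topological disk in $\hat\C$. Let $(D_a)$ be disks with disjoint interiors, indexed by the letters. We say that $\rho$ \emph{pairs} them if $\rho(a)$ maps $\hat\C\setminus\inte D_{a^{-1}}$ onto $D_a$ for every letter $a$; it suffices to check this for $a=x_1,\dots,x_n$. In that case the fixed points of $\rho(a)$ lie in $D_a\cup D_{a^{-1}}$, and
\begin{equation}\label{pingpong}
\rho(a)D_b\subset D_a\qquad\text{whenever } b\ne a^{-1}.
\end{equation}
A representation is \emph{Schottky} if, possibly after precomposition with an automorphism, it pairs a family of disjoint disks. When the disks are disjoint, $\rho$ is irreducible and the inclusions \eqref{pingpong} are into $\inte D_a$.

\section{The domain of discontinuity}\label{sec:domain}

\begin{definition}\label{omega}
A character belongs to $\Omega$ if it has a neighborhood $U$ such that, for some $\epsilon>0$,
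\[
\ell_\chi(w)\ge\epsilon\|w\|\qquad\text{for all $\chi\in U$ and all primitive $w$.}
\]
\end{definition}

All our points of $\Omega$ will come from the following criterion.

\begin{lemma}\label{nesting}
Let $\rho$ be irreducible and let $W$ be a set of nonempty cyclically reduced words. Suppose that there are disks $(D_a)$ and an integer $N\ge1$ such that
\begin{equation}\label{strict}
\rho(a_0\cdots a_{N-1})D_{a_N}\subset\inte D_{a_0}
\end{equation}
whenever $a_0\cdots a_N$ is a string of a word in $W$. Then there are $\epsilon>0$ and a neighborhood $U$ of $[\rho]$ such that $\ell_\chi(w)\ge\epsilon\|w\|$ for all $\chi\in U$ and $w\in W$.
\end{lemma}

\begin{proof}
Identify each $\inte D_a$ conformally with the unit disk, and give it the Poincar\'e metric. There are only finitely many inclusions \eqref{strict}, and their left sides are compact. So there is $\lambda\in(0,1)$ such that each left side lies in the subset $\{|z|<\lambda\}$ of $\inte D_{a_0}$, and this remains true when $\rho$ is replaced by any $\sigma$ in some neighborhood $V$ of $\rho$. For $\sigma\in V$, each of the maps
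\[
\sigma(a_0\cdots a_{N-1}):\inte D_{a_N}\to\inte D_{a_0}
\]
is then a holomorphic self-map of the unit disk followed by $z\mapsto\lambda z$. The first factor is $1$-Lipschitz by the Schwarz--Pick lemma. The second is $\lambda$-Lipschitz, since $\lambda(1-|z|^2)/(1-\lambda^2|z|^2)\le\lambda$.

Let $w=a_0\cdots a_{m-1}\in W$, and cut $w^N$ into $m$ blocks of $N$ letters. Since $a_{mN}=a_0$, this exhibits $\sigma(w^N)$ as a composition of $m$ of the maps above, taking $\inte D_{a_0}$ into itself. It is a $\lambda^m$-contraction, so it has a fixed point, at which its derivative has modulus at most $\lambda^m$. Hence $N\ell(\sigma(w))\ge m\log(1/\lambda)$. Take $\epsilon=N^{-1}\log(1/\lambda)$, and let $U$ be the image of $V$ in $\cv(F_n)$.
\end{proof}

\begin{lemma}\label{basics}
\mbox{}
\begin{enumerate}
\item $\Omega$ is open and $\Out(F_n)$-invariant.
\item If $\chi$ is Schottky, then $\chi\in\Omega$ and $\ell_\chi(g)>0$ for all $g\ne1$.
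\end{enumerate}
\end{lemma}

\begin{proof}
Openness is built into the definition. An automorphism $\phi$ permutes the primitive elements, and $\|w\|\le L\|\phi(w)\|$ with $L=\max_i|\phi^{-1}(x_i)|$. So if $\chi$ satisfies the inequality of Definition \ref{omega}, then $\chi\circ\phi$ satisfies it with $\epsilon/L$ in place of $\epsilon$. This proves (1).

For (2), we may assume by (1) that $\chi=[\rho]$ with $\rho$ pairing disjoint disks. Apply Lemma \ref{nesting} with $N=1$ and with $W$ the set of all nonempty cyclically reduced words.
\end{proof}

\begin{theorem}\label{discontinuity}
$\Out(F_n)$ acts properly discontinuously on $\Omega$.
\end{theorem}

\begin{proof}
Let $K\subset\Omega$ be compact, so that a single $\epsilon$ in Definition \ref{omega} serves for all $\chi\in K$. Let $S$ consist of the primitive elements $x_i$ and $x_ix_j$ ($i\ne j$), and choose an integer $M$ with $\ell_\chi(w)\le\epsilon M$ for $\chi\in K$ and $w\in S$. If $\phi$ is an automorphism and both $\chi$ and $\chi\circ\phi$ lie in $K$, then
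\[
\|\phi(w)\|\le\epsilon^{-1}\ell_\chi(\phi(w))=\epsilon^{-1}\ell_{\chi\circ\phi}(w)\le M\qquad(w\in S).
\]
The axes of the $\phi(x_i)$ are therefore pairwise at distance at most $M$, and their $M$-neighborhoods have a common vertex $p\in F_n$. Thus $|p^{-1}\phi(x_i)p|=d(p,\phi(x_i)p)\le3M$ for all $i$, which leaves finitely many possibilities for the outer class of $\phi$.
\end{proof}

\section{Whitehead's lemma and a necklace of disks}\label{sec:necklace}

It remains to find a point of $\Omega$ that is not Schottky. Put $c=x_n^2\cdots x_2^2x_1^2$.

\begin{theorem}\label{example}
There is a representation $\rho_0$ with $[\rho_0]\in\Omega$ and $\ell(\rho_0(c))=0$.
\end{theorem}

\subsection*{Primitive words miss a turn}

Arrange the letters around a circle in the order
\[
x_1^{-1},\ x_1,\ x_2^{-1},\ x_2,\ \dots,\ x_n^{-1},\ x_n,
\]
and call consecutive letters, including $x_n$ and $x_1^{-1}$, \emph{neighbors}. The $2n$ pairs of neighbors are the turns of $c$.

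\begin{lemma}[Whitehead]\label{whitehead}
If $w$ is a cyclically reduced primitive word, then some pair of neighbors is not a turn of $w$.
\end{lemma}

\begin{proof}
Extend $w=a_0\cdots a_{m-1}$ to a basis $Y$, and pick $y\in Y\setminus\{w\}$. Color an element of $F_n$ red if its reduced spelling in $Y$ begins with $y$, and blue otherwise. Then:
\begin{enumerate}
\item[(i)] $g$ and $gw$ always have the same color;
\item[(ii)] for each letter $a$, the elements $g$ and $ga$ have the same color for all but finitely many $g$, namely whenever $g$ is longer than $a$ in the basis $Y$.
\end{enumerate}

From now on we spell in the basis $x_1,\dots,x_n$. Let $C(g)$ be the set of reduced words that begin with $g$, and call $g$ \emph{mixed} if $C(g)$ has infinitely many elements of each color. The empty word is mixed. By (ii), $C(g)$ has only one color when $g$ is long enough. So there is a longest mixed word $g$. Call a letter $a$ \emph{allowed} if $ga$ is reduced; at most one letter is not allowed. For allowed $a$, all but finitely many elements of $C(ga)$ have the same color, which we call the color of $a$.

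We claim that allowed letters $a=a_{k-1}^{-1}$ and $b=a_k$ forming a turn of $w$ have the same color. We may take $0\le k<m$. Put $u=a_0\cdots a_{k-1}$ and $v=u^{-1}wu=a_k\cdots a_{k+m-1}$, so that $v$ begins with $b$ and $v^{-1}$ begins with $a$. By (i), the elements
\[
gu^{-1}w^j=gv^ju^{-1}\qquad(j\in\Z)
\]
all have one color. Since $|u|<m$, they lie in $C(gb)$ for $j\ge2$ and in $C(ga)$ for $j\le-2$. This proves the claim.

A cycle stays connected when one vertex is removed. So if every pair of neighbors were a turn of $w$, all allowed letters would have the same color, and $g$ would not be mixed.
\end{proof}

\subsection*{The necklace}

Let $\zeta=e^{\pi\sqrt{-1}/n}$. For $j\in\Z/2n$, let $B_j\subset\C$ be the round disk whose boundary meets the unit circle at right angles at $\zeta^{j-1}$ and $\zeta^j$. It lies in the sector between the rays through these two points, and touches the rays only there. Hence $B_j\cap B_{j+1}=\{\zeta^j\}$, and all other pairs of these disks are disjoint. Put
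\[
D_{x_i^{-1}}=B_{2i-1},\qquad D_{x_i}=B_{2i}.
\]
Two of the disks meet exactly when their letters are neighbors, so the $2n$ pairs of neighbors correspond bijectively to the $2n$ powers of $\zeta$.

Let $h_i$ be the M\"obius involution fixing $\zeta^{2i-2}$ and $\zeta^{2i-1}$. Being conjugate to $z\mapsto-z$, it has derivative $-1$ at these points and exchanges the two sides of the circle $\partial B_{2i-1}$. Define
\[
\rho_0(x_i)(z)=\zeta\,h_i(z)\qquad(1\le i\le n).
\]
Since $\zeta B_{2i-1}=B_{2i}$, the representation $\rho_0$ pairs the disks $(D_a)$. Moreover
\begin{equation}\label{steps}
\rho_0(x_i):\quad\zeta^{2i-2}\longmapsto\zeta^{2i-1}\longmapsto\zeta^{2i},
\end{equation}
with derivative $-\zeta$ at both steps.

\begin{lemma}\label{around}
Let $N=2n$, and let $a_0\cdots a_N$ be a reduced word for which $\rho_0$ violates \eqref{strict}. Then every pair of neighbors has the form $\{a_{k-1}^{-1},a_k\}$ with $1\le k\le N$.
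\end{lemma}

\begin{proof}
Put $g_k=\rho_0(a_0\cdots a_{k-1})$, with $g_0$ the identity. By \eqref{pingpong},
\[
D_{a_0}\supset g_1D_{a_1}\supset\dots\supset g_ND_{a_N}.
\]
The last disk contains a point $z\notin\inte D_{a_0}$, which must then be on the boundary of every disk in the chain. Thus $z_k=g_k^{-1}z$ lies on $\partial D_{a_k}$. For $k\ge1$, the point $z_k=\rho_0(a_{k-1}^{-1})z_{k-1}$ also lies on $\partial D_{a_{k-1}^{-1}}$, which bounds a different disk because the word is reduced. So $z_k$ is a power of $\zeta$, and the corresponding pair of neighbors is $\{a_{k-1}^{-1},a_k\}$. We must show that every power of $\zeta$ occurs among $z_1,\dots,z_N$.

Regard the powers of $\zeta$ as the vertices of a $2n$-cycle. Label the two oriented edges in \eqref{steps} by $x_i$, and their reverses by $x_i^{-1}$. Each vertex in $D_a$ is the origin of an edge labeled $a^{-1}$, and $\rho_0(a^{-1})$ moves it along that edge. Hence $z_1,\dots,z_N$ is an edge path with labels $a_1^{-1},\dots,a_{N-1}^{-1}$. As $a_{k+1}\ne a_k^{-1}$, the path never backtracks, and so it visits all $2n$ vertices.
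\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
By \eqref{steps}, $\rho_0(c)$ fixes the point $1$ with derivative $(-\zeta)^{2n}=1$, so $\ell(\rho_0(c))=0$. A point fixed by all the generators would lie in two different disks, and so would be a power of $\zeta$; but by \eqref{steps} each of these is moved by some generator. Hence $\rho_0$ is irreducible. Lemmas \ref{whitehead} and \ref{around} show that $\rho_0$ satisfies \eqref{strict}, with $N=2n$, for all strings of cyclically reduced primitive words. Lemma \ref{nesting} now gives $[\rho_0]\in\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{basics} and Theorem \ref{discontinuity}, $\Omega$ is open and invariant, contains the Schottky characters, and is acted on properly discontinuously. It also contains $[\rho_0]$, which is not Schottky by Lemma \ref{basics}(2), since $c\ne1$ has length zero.
\end{proof}

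\section{Further remarks and questions}

Nothing in this section is needed for Theorem \ref{main}.

\subsection*{Primitive stability}
A representation is primitive-stable if its orbit map sends the axes of primitive elements to uniform quasi-geodesics in $\Hyp^3$. Such characters lie in $\Omega$, by the first step in the proof of \cite[Theorem 3.3]{minsky}. Our argument also shows that $\rho_0$, and every $\sigma$ close to it, is primitive-stable.

Indeed, let $\Pi_a\subset\Hyp^3$ be the plane bounded by $\partial D_a$, and let $o$ be a point within distance $R$ of all the $\Pi_a$. If $a_0\cdots a_{jN}$ is a string of a primitive word, then by \eqref{strict} the planes $\sigma(a_0\cdots a_{iN-1})\Pi_{a_{iN}}$, $0\le i\le j$, bound nested half-spaces. Consecutive planes form one of finitely many configurations up to isometry, so they are at least some fixed $\delta>0$ apart. Hence $\sigma(a_0\cdots a_{jN-1})$ moves $o$ by at least $j\delta-2R$, which gives the quasi-geodesic condition.

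\subsection*{Indiscrete representations}
Let $r(z)=\zeta z$, and let $s_t$ be the involution fixing $e^{-t\sqrt{-1}}$ and $\zeta e^{t\sqrt{-1}}$. The representations $\rho_t(x_i)=r^{2i-1}s_tr^{2-2i}$ deform $\rho_0$, and
\[
\rho_t(c)=\bigl((r^{-1}s_tr)\,s_t\bigr)^n.
\]
They preserve the plane in $\Hyp^3$ bounded by the unit circle. For small $t>0$, the involutions $r^{-1}s_tr$ and $s_t$ act on this plane as reflections in two lines that cross, at an angle tending to $0$ with $t$. So $\rho_t(c)$ is an elliptic of infinite order for suitable small $t$, and $\Omega$ contains indiscrete characters. The discrete faithful characters form a closed set, and almost all others have dense image \cite[Lemma 2.1]{minsky}. We thus recover Minsky's corollary that $\Out(F_n)$ is not ergodic on the characters with dense image.

\subsection*{Real target groups}
The stabilizer of the unit circle is a copy of $\PGL(\R)$. The $\rho_t$ therefore include indiscrete primitive-stable representations into $\PGL(\R)$ in every rank; for rank three, the existence of these is mentioned as an open problem in the introduction of \cite{ktz}. Our generators reverse the orientation of the invariant plane, however. Minsky's original question \cite[\S5]{minsky}, whether there are such representations into $\PSL(\R)$ in odd rank, is not answered here.

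\end{document}
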